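\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\X}{{\mathtt X}}
\newcommand{\Z}{{\mathtt Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vac}{\mathrm{v}}
\newcommand{\Tables}{{\mathcal Y}}
\newcommand{\Ex}{{\mathbb E}}

\newtheorem{Thrm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\BigOh}{O}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Optimal Finite-Size Scaling Of Measurement-Device-Independent Quantum
 Key Distribution With Arbitrarily Many Decoys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Decoy states let measurement-device-independent quantum key distribution run
 on laser pulses, at the price of a finite-size loss in key rate.  I determine
 the smallest possible order of this loss.  First I prove a composable key
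 length formula for any number of decoys and any number $N$ of pulse pairs,
 using a single concentration inequality.  When tuned to the expected counts,
 it certifies more secrecy at every $N$ than analyses that combine Chernoff
 intervals for the same counts, including the double-scanning method.  With
 about $(\ln N)/4$ test intensities placed at Chebyshev nodes, the key rate
 falls short of its infinite-decoy limit by $\BigOh(N^{-1/4}\ln N)$.  For
 channels with dark counts, I show that no analysis based on the vacuum and
 single-photon-pair contributions can improve this order.  With a fixed number
 $k$ of test intensities, one of them the vacuum, the best order is
 $N^{-(k-1)/(4k)}$.  In particular, the widely used four-intensity protocol
 cannot do better than $N^{-1/6}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}
 In quantum key distribution (QKD), Alice and Bob build a secret key from
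 quantum signals that pass through the hands of an eavesdropper Eve.  The
 decoy-state method~\cite{Hwang03,Wang05,LMC05} lets them use phase-randomized
 laser pulses, and the measurement-device-independent (MDI)
 method~\cite{LCQ12} lets them leave all detection to an untrusted party.
 Together, the two methods suffer badly from statistical fluctuation.  Curty
 \emph{et al.} gave a composable finite-key analysis~\cite{Curty14}.  Joint
 constraints on sums of counts~\cite{YZW15}, the four-intensity
 protocol~\cite{ZYW16} and the double-scanning method of Jiang \emph{et
 al.}~\cite{JYHW21} then raised the key rate considerably.
 Chau~\cite{Chau20} treated any fixed number of decoys by Vandermonde inversion
 and a McDiarmid-type inequality.  For standard decoy-state BB84, recent
 progress has come from exact tail bounds~\cite{MZC25}, from joint treatments
 of the single-photon counts~\cite{MZSC26,Wang26} and from R\'enyi
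 entropies~\cite{KBT25}.

 These works do not say how much of the remaining loss is unavoidable, or how
 many decoys should be used for $N$ pulse pairs.  For BB84 with ideal single
 photons, Hayashi~\cite{Hayashi22} found a loss in rate of order $N^{-1/4}$.
 With laser pulses there is a further trade-off, since more decoys reduce the
 bias of the yield estimates but amplify their noise.  The bias is well
 understood for a single sender~\cite{Hayashi07,TST08}.  Yuan \emph{et
 al.}~\cite{YZLM16} studied the trade-off numerically for equally spaced
 intensities, and found that the noise grows roughly exponentially with their
 number.

 In this paper I settle both questions, the second one up to a factor of
 $\ln\ln N$.  Theorem~\ref{T:security} is a key length formula for any number
 of decoys, valid against coherent attacks.  Theorem~\ref{T:dual} evaluates its
 optimum exactly, and shows that it improves on double scanning at every $N$.
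 Theorem~\ref{T:upper} gives explicit decoys for which the loss is
 $\BigOh(N^{-1/4}\ln N)$.  Theorem~\ref{T:lower} is a matching converse.  It
 also shows that every protocol with a fixed number of decoys, including those
 of Refs.~\cite{ZYW16,JYHW21,Chau20}, loses polynomially more.

 Several of the tools are borrowed.  Multiplying one test factor per round
 comes from Bell tests and randomness generation~\cite{ZGK11,ZFK20}, and a
 relative-entropy penalty like the one in Theorem~\ref{T:dual} appears in
 R\'enyi security proofs~\cite{KBT25}.  The step from phase errors to secrecy
 follows Refs.~\cite{Koashi09,BF10}.  Chebyshev nodes are a classical remedy
 for noisy extrapolation, also used in error mitigation~\cite{KTC22}.  Lower
 bounds for Poisson mixtures built from polynomials are familiar in
 statistics~\cite{WY19,PW19}.  To my knowledge, the resulting scaling laws and
 the attacks behind the converse are new.

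\section{The MDI-QKD Protocol}
\label{Sec:Protocol}
 Write $P_a(\mu)=\ee^{-\mu}\mu^a/a!$.  Each party chooses the key basis $\Z$
 with probability $p_\Z$, and then draws an intensity from an arbitrary finite
 distribution.  Let $z_a$ be the probability that a $\Z$-basis pulse contains
 $a$ photons.  The test basis $\X$ has $k=d+1$ intensities
 $0=\mu_0<\mu_1<\cdots<\mu_d$.  The setting $(\X,\mu_i)$ has probability
 $p_i>0$, and $p_\X=\sum_i p_i=1-p_\Z$.  The four-intensity protocol is the case
 of $k=3$ with one $\Z$-basis intensity.  I give both parties the same settings
 only to save notation.  The proofs of Theorems~\ref{T:security},
 \ref{T:dual} and~\ref{T:lower} go through when their settings differ.
\begin{enumerate}
 \item In each of $N$ rounds, Alice and Bob independently draw a setting and a
  uniform bit.  Each sends the corresponding phase-randomized BB84 pulse to
  Charlie, who may be Eve.
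 \item For each round, Charlie announces a failure or one of the Bell states
  $\psi^\pm$.  In the latter case the round is called conclusive.
 \item Alice and Bob then publish all settings, and the bits of the $\X\X$
  rounds.  A conclusive $\X\X$ round has error flag $f=0$ if the bits agree and
  $\psi^+$ was announced, or if they differ and $\psi^-$ was announced.
  Otherwise $f=1$.  Let $n_{ijf}$ count these rounds by intensities
  $(\mu_i,\mu_j)$ and flag.  Let $n_\star$ count the conclusive rounds in which
  Alice chose $(\X,\mu_0)$ and Bob chose $\Z$.  I call the labels $o=ijf$ and
  $o=\star$ the observed cells.
  \label{Step:estimate}
 \item The conclusive $\Z\Z$ rounds are the key rounds, and Alice's bits in
  them form the raw key.  She sends Bob a syndrome of $\Lambda$ bits and a
  two-universal hash of $\lceil\log_2(1/\epsilon_\text{cor})\rceil$ bits.  They
  abort if Bob's corrected string fails the hash check.  Otherwise they compress
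  their strings to $\ell$ bits by two-universal hashing.  Both $\Lambda$ and
  $\ell$ may depend on the data published in Step~\ref{Step:estimate}.
\end{enumerate}

\section{Bounds On Yields And Error Rates}
\label{Sec:Yields}
 A \emph{yield table} $Y$ consists of a number $Y_\star\in[0,1]$ and numbers
 $Y_{abf}\ge0$, for photon numbers $a,b\ge 0$ and $f=0,1$, such that
\begin{equation}
 Y_{ab0}+Y_{ab1}\le1 , \qquad\text{and}\qquad Y_{ab0}=Y_{ab1}\ \text{ if } ab=0 .
\end{equation}
 Here $Y_{abf}$ stands for the probability that an $\X\X$ round with $(a,b)$
 photons is conclusive with flag $f$.  The number $Y_\star$ stands for the yield
 when Alice's pulse is empty and Bob uses $\Z$.  The set $\Tables$ of all tables
 is convex, and it is compact in the product topology.  A table predicts the
 mean counts
\begin{equation}
 m_{ijf}(Y)=Np_ip_j\sum_{a,b}P_a(\mu_i)P_b(\mu_j)Y_{abf} , \qquad
 m_\star(Y)=Np_0p_\Z Y_\star .
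\end{equation}
 Secrecy comes from three hidden cells $h\in\{0,1,\vac\}$ of key rounds.  Cells
 $0$ and $1$ are the single-photon pairs without and with a phase error.  Cell
 $\vac$ consists of the rounds in which Alice's pulse is empty.  Their predicted
 means are
\begin{equation}
 m_f(Y)=Np_\Z^2z_1^2Y_{11f}\quad(f=0,1) , \qquad
 m_\vac(Y)=Np_\Z^2z_0Y_\star .
\end{equation}
 Tables are only a bookkeeping device, and I do not assume that Eve acts
 independently in each round.

 To isolate $Y_{11f}$, note that $Q(\mu)=\sum_ay_aP_a(\mu)$ obeys
 $y_1=Q(0)+Q'(0)$.  The Vandermonde method of Ref.~\cite{Chau20} interpolates
 $\ee^\mu Q(\mu)$, which puts a factor $\ee^{\mu_i}$ in each weight.  I
 interpolate $Q$ itself, so that the largest intensity $M$ may grow with $k$.
 Take the Chebyshev nodes
\begin{equation}
 \mu_i=M\sin^2\frac{i\pi}{2d} , \qquad i=0,1,\dots,d ,
 \label{E:nodes}
\end{equation}
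 with Lagrange basis polynomials $\pi_i(\mu)$.  Put
 $c_i=\delta_{i0}+\pi_i'(0)$ and $\bar c_i=\delta_{i0}+|\pi_i'(0)|$.

\begin{Lem}
 \label{L:Cheb}
 Let $A=1+2d^2/M$ and $\beta=8(\ee M/2d)^d$.  Then $\sum_i\bar c_i=A$,
 $\bar c_0\ge A/3$, and
 \begin{equation}
  \sum_{a,b}\Bigl|\sum_{i,j}c_ic_jP_a(\mu_i)P_b(\mu_j)-\delta_{a1}\delta_{b1}
  \Bigr|\le2\beta+\beta^2 .
  \label{E:bias}
 \end{equation}
\end{Lem}

 The proof is in Appendix~\ref{App:upper}.  Thus
 $\sum_{i,j}c_ic_jm_{ijf}/(Np_ip_j)$ is within $2\beta+\beta^2$ of $Y_{11f}$,
 whatever the parity of $k$.  For $M=d/3$, say, this bias decays exponentially
 in $d$ while the noise factor $A$ grows only linearly.

\section{The Key Rate Formula}
\label{Sec:Rate}
 Before the run, Alice and Bob fix $q\in(0,1)$, $\lambda>0$,
 $\epsilon\in(0,1)$ and a weight $u_o>-1$ for each observed cell.  The
 intensities are arbitrary in this section.  Define $L=\ln(1/\epsilon)$ and
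\begin{equation}
 w_0=1+\log_2(1-q) , \qquad w_1=1+\log_2q , \qquad w_\vac=1 , \qquad
 \tilde w_h=1-\ee^{-\lambda w_h} .
\end{equation}
 The amount by which the weights can overstate the hidden cells is
\begin{equation}
 B=\max_{Y\in\Tables}\Bigl[\sum_ou_om_o(Y)-\sum_h\tilde w_hm_h(Y)\Bigr] .
 \label{E:B}
\end{equation}
 The maximum can be taken term by term.  With
\begin{equation}
 r_{abf}=\sum_{i,j}p_ip_jP_a(\mu_i)P_b(\mu_j)u_{ijf}
 -\delta_{a1}\delta_{b1}p_\Z^2z_1^2\tilde w_f , \qquad
 r_\star=p_0p_\Z u_\star-p_\Z^2z_0\tilde w_\vac ,
\end{equation}
 it is given by
\begin{equation}
 \frac BN=\sum_{ab\ge1}\max(0,r_{ab0},r_{ab1})
 +\sum_{ab=0}\max\Bigl(0,\frac{r_{ab0}+r_{ab1}}2\Bigr)+\max(0,r_\star) .
 \label{E:B_explicit}
\end{equation}

\begin{Thrm}
 \label{T:security}
 Let
 \begin{equation}
  T=\frac1\lambda\Bigl[\sum_on_o\ln(1+u_o)-B-L\Bigr] , \qquad
  \ell=\max\Bigl\{0,\Bigl\lfloor T-\Lambda-\log_2
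  \frac2{\epsilon\,\epsilon_\text{cor}}\Bigr\rfloor\Bigr\} .
  \label{E:T}
 \end{equation}
 Then the protocol is $\epsilon_\text{cor}$-correct and $3\sqrt\epsilon$-secret
 against coherent attacks.
\end{Thrm}

 Secrecy has its usual composable meaning.  The real state of Alice's key and
 Eve is within trace distance $3\sqrt\epsilon$ of the state in which the key is
 replaced by a fresh uniform string of the same length.  An abort counts as
 length zero.  Any upper bound on $B$ may be used in Eq.~\eqref{E:T}.  Note that
 the failure probability $\epsilon$ is spent once, however many decoys there
 are.

\section{Treatment Of Phase Error And Statistical Fluctuation}
\label{Sec:Proof}
 This section proves Theorem~\ref{T:security}.  Correctness follows from the
 hash check, so only secrecy is at issue.

 \emph{Deferring the choices.}  A phase-randomized pulse is a mixture of number
 states.  So the photon numbers $(a,b)$ of each round may be drawn first and
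 shown to Eve.  Divide the rounds into three classes, and draw in advance only
 the following further data.
\begin{itemize}
 \item Class I has $a=b=1$.  Nothing more is drawn.  Each party keeps a qubit
  that is maximally entangled with the polarization of the emitted photon, and
  later measures it to obtain the bit.
 \item Class II has $a=0$ and Bob's basis equal to $\Z$.  Bob's bit is drawn.
 \item Class III contains all other rounds.  Both bases are drawn, and so is the
  bit of each party whose pulse is not empty.
\end{itemize}
 The emitted states depend only on these early data.  All other settings and
 bits can therefore be drawn after Charlie's announcements, independently in
 each round, from their conditional distribution.  Define the \emph{type} $\tau$
 of a round to be its class, together with the photon numbers and both bases if
 the class is III.  The types are independent and identically distributed, and
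 Eve has no influence on them.

 Now consider the virtual experiment in which both qubits of every class-I round
 are measured in the $\X$ basis.  This leaves the distribution of the counts
 $n_o$ unchanged, and it gives every conclusive class-I round a flag.  In a key
 round, that flag is the phase error.  Let $s_h$ be the number of key rounds in
 hidden cell $h$, and put $S=\sum_hw_hs_h$.

\begin{Lem}
 \label{L:conc}
 For every attack, $\Pr[S<T]\le\epsilon$ in the virtual experiment.
\end{Lem}
\begin{proof}
 Give round $t$ the factor $F_t=1+u_o$ if it lies in observed cell $o$, the
 factor $F_t=\ee^{-\lambda w_h}=1-\tilde w_h$ if it lies in hidden cell $h$, and
 $F_t=1$ otherwise.  The cells are disjoint, so
 \begin{equation}
  \prod_tF_t=\exp\Bigl[\sum_on_o\ln(1+u_o)-\lambda S\Bigr] .
 \end{equation}
 The class-I measurements do not depend on the deferred settings, so they can
 be made first.  Condition on their outcomes, on the early data and on the
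 announcements.  The $F_t$ are then independent.  For a conclusive round of type
 $\tau$, Bayes' rule shows that the conditional mean of $F_t$ is
 $1+r/\Pr[\tau]$, where
 \begin{equation}
  r=\begin{cases}
   r_{11f} & \text{in class I with flag } f, \\
   r_\star & \text{in class II}, \\
   r_{abf} & \text{in class III with bases } \X\X,\ ab\ge1 \text{ and flag } f,\\
   (r_{ab0}+r_{ab1})/2 & \text{in class III with bases } \X\X \text{ and } ab=0,\\
   0 & \text{in class III with other bases.}
  \end{cases}
 \end{equation}
 The fourth line holds because the bit of an empty pulse is drawn late, which
 makes the flag uniform.  An inconclusive round has $F_t=1$.

 In all cases the conditional mean is at most $1+\gamma(\tau)/\Pr[\tau]$, where
 $\gamma(\tau)$ is the term of Eq.~\eqref{E:B_explicit} that belongs to $\tau$,
 or zero if there is none.  This bound depends on the type alone.  Averaging
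 over the independent types gives
 \begin{equation}
  \Ex\prod_tF_t\le\Bigl[1+\sum_\tau\gamma(\tau)\Bigr]^N=(1+B/N)^N\le\ee^B .
 \end{equation}
 The event $S<T$ is the event $\prod_tF_t>\ee^B/\epsilon$, so Markov's
 inequality finishes the proof.
\end{proof}

 \emph{From phase errors to secrecy.}  Leave the qubits of the class-I key
 rounds unmeasured, and do not yet draw Alice's bits in the class-II key rounds.
 Give Eve the record $V$ of all other classical data.  This record fixes $T$,
 $\Lambda$, $\ell$, $s_\vac$ and the number $n=s_0+s_1$ of unmeasured qubit
 pairs.  Let $|\Gamma_V\rangle$ be the unnormalized state of these pairs and Eve,
 who holds the purification.  Decompose it as
 $|\Gamma_V\rangle=\sum_x|\Gamma_{V,x}\rangle$ according to the phase-error
 pattern $x\in\{0,1\}^n$.  Let $\Omega$ be the set of patterns with $S\ge T$,
 and put $|\Gamma'_V\rangle=\sum_{x\in\Omega}|\Gamma_{V,x}\rangle$.

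 By Lemma~\ref{L:conc}, $\sum_V\|\Gamma_V-\Gamma'_V\|^2\le\epsilon$.  The trace
 distance between the two block-diagonal states is at most
 $\sum_V\|\Gamma_V\|\,\|\Gamma_V-\Gamma'_V\|\le\sqrt\epsilon$.  Also
 $2^{w_0}+2^{w_1}=2$, so $\sum_x2^{S(x)}=2^{n+s_\vac}$ and
 $|\Omega|\le2^{n+s_\vac-T}$.

 The Cauchy--Schwarz inequality gives
 $|\Gamma'_V\rangle\langle\Gamma'_V|\le|\Omega|\sum_{x\in\Omega}
 |\Gamma_{V,x}\rangle\langle\Gamma_{V,x}|$.  In each term, tracing out Bob
 leaves Alice's qubits in a mixture of $\X$ eigenstates.  Her $n$ outcomes in
 the $\Z$ basis are then uniform and independent of Eve, and so are her $s_\vac$
 vacuum bits.  Hence the state of her raw key $Z$ and Eve obeys
\begin{equation}
 \rho_{ZE}\le|\Omega|\,2^{-n-s_\vac}I_Z\otimes\sigma_E\le2^{-T}I_Z\otimes\sigma_E
\end{equation}
 for some $\sigma_E\ge0$ with $\Tr\sigma_E=\|\Gamma'_V\|^2$.  Restricting to the
 event that the hash check passes only decreases $\rho_{ZE}$.  Adding the
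 syndrome and the hash to $E$ replaces $T$ by a number
 $H\ge T-\Lambda-\log_2(2/\epsilon_\text{cor})$.

 I use the leftover hash lemma~\cite{Renner05} in the following form.  If
 $\rho_{ZE}\le2^{-H}I_Z\otimes\sigma_E$ and $\Tr\rho_{ZE}\le\Tr\sigma_E$, then
 two-universal hashing to $\ell$ bits leaves a trace distance of at most
 $\frac122^{(\ell-H)/2}\Tr\sigma_E$ from the ideal state.  With $\ell$ as in
 Eq.~\eqref{E:T}, the sum of these distances over $V$ is at most
 $\sqrt\epsilon/2$.  Going back from $\Gamma'_V$ to $\Gamma_V$ costs
 $\sqrt\epsilon$ for the real state and $\sqrt\epsilon$ for the ideal one.  The
 total is below $3\sqrt\epsilon$, which proves Theorem~\ref{T:security}.

\section{Performance Analysis}
\label{Sec:Performance}
\subsection{Comparison At A Fixed Number Of Pulses}
 Let $H_2$ be the binary entropy function, and define
\begin{equation}
 {\mathcal G}(s)=s_\vac+(s_0+s_1)[1-H_2(\hat e)] , \qquad
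 \hat e=\frac{s_1}{s_0+s_1} .
\end{equation}
 This is the usual count of secret bits~\cite{GLLP04,Curty14}.  Let
 $D(n\|m)=n\ln(n/m)-n+m$, which is nonnegative and jointly convex.

\begin{Thrm}
 \label{T:dual}
 Suppose that the counts satisfy $\sum_oD(n_o\|m_o(Y))<L$ for some
 $Y\in\Tables$.  Then the supremum of $T$ over $q$, $\lambda$ and the weights is
 \begin{equation}
  v(L)=\min\Bigl\{{\mathcal G}(s):\ Y\in\Tables,\ s_h\ge0,\
  \sum_oD(n_o\|m_o(Y))+\sum_hD(s_h\|m_h(Y))\le L\Bigr\} .
  \label{E:dual}
 \end{equation}
\end{Thrm}

 The proof is in Appendix~\ref{App:dual}.  In words, all fluctuations draw on
 one common budget $L$.  By contrast, the multiplicative Chernoff bound with
 failure probability $\xi$, in its sharp form~\cite{ZZRM17}, is one side of the
 condition $D(\text{count}\,\|\,\text{mean})\le\ln(1/\xi)$.  So each Chernoff
 interval receives a full budget of its own.

 Call an analysis \emph{interval-based} if its lower bound on ${\mathcal G}(s)$
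 follows from $Y\in\Tables$ and finitely many constraints of the forms
\begin{equation}
 D\Bigl(\sum_{o\in J}n_o\Big\|\sum_{o\in J}m_o\Bigr)\le\ln\frac1\xi , \quad
 D\Bigl(\sum_{h\in J}s_h\Big\|\sum_{h\in J}m_h\Bigr)\le\ln\frac1\xi , \quad
 (s_0+s_1)D(\hat e\|e_{11})\le\ln\frac1\xi .
 \label{E:intervals}
\end{equation}
 Here $J$ is any set of cells, $e_{11}=m_1/(m_0+m_1)$, and $\xi$ may vary from
 one constraint to another.

\begin{Cor}
 \label{C:dominate}
 Under the hypothesis of Theorem~\ref{T:dual}, suppose that an interval-based
 analysis with every $\xi<\epsilon$ gives a positive bound.  Then $T$ is
 strictly larger than that bound for some choice of $q$, $\lambda$ and the
 weights.
\end{Cor}
\begin{proof}
 Let $L'>L$ be the smallest of the numbers $\ln(1/\xi)$.  Take a point that is
 feasible in Eq.~\eqref{E:dual} with budget $L'$.  It obeys the first two kinds
 of constraint by the log-sum inequality.  It obeys the third because
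 \begin{equation}
  D(s_0\|m_0)+D(s_1\|m_1)=D(s_0+s_1\|m_0+m_1)
  +(s_0+s_1)[D(\hat e\|e_{11})+D(1-\hat e\|1-e_{11})] .
 \end{equation}
 So the interval-based bound is at most $v(L')$.  The function $v$ is convex,
 since ${\mathcal G}$ and $D$ are.  It vanishes for large budgets, since $s=0$
 becomes feasible.  Therefore $v(L')>0$ implies $v(L)>v(L')$.
\end{proof}

 Double scanning~\cite{JYHW21} is interval-based.  Its joint constraints, and
 the ranges of its two scanned variables, come from constraints of the first
 kind.  Its conversion from expected to actual single-photon numbers uses the
 second and third kinds.  Its secrecy parameter exceeds $4(\sum\xi)^{1/2}$, where
 the sum runs over fifteen failure probabilities.  Equating that parameter with
 $3\sqrt\epsilon$ makes $\epsilon$ larger than every $\xi$, and makes the
 logarithmic term in Eq.~\eqref{E:T} smaller than the corresponding terms of
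 Ref.~\cite{JYHW21}.  So Theorem~\ref{T:security} gives a longer key from the
 same counts at the same security level.

 The parameters must be chosen before the run.  The comparison thus refers to
 counts that take their anticipated values, which is how key rate curves are
 normally computed.  A poor forecast lowers $T$ but does not affect security.

\subsection{The Optimal Finite-Size Loss}
 A \emph{memoryless channel} applies the same measurement
 $(E_+,E_-,E_\text{fail})$ to each pulse pair.  It has a yield table, and I write
 $Y_{11}=Y_{110}+Y_{111}$.  Its key rate with infinitely many decoys and pulses
 is
\begin{equation}
 R_\infty=G-\Lambda_\text{EC} , \qquad
 G=z_0Y_\star+z_1^2Y_{11}[1-H_2(e_{11})] ,
\end{equation}
 where $\Lambda_\text{EC}\ge0$ is the cost of error correction per $\Z\Z$ round.
 Fix the $\Z$-basis intensity distribution and an honest channel with $z_1>0$,
 $Y_{11}>0$, $0<e_{11}<1/2$ and $R_\infty>0$.  If $T_0$ bits of secrecy are
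 certified, the rate and the loss are
\begin{equation}
 R=T_0/N-p_\Z^2\Lambda_\text{EC} , \qquad \Delta=R_\infty-R .
\end{equation}
 I leave out the logarithmic term of Eq.~\eqref{E:T} and the $\BigOh(\sqrt N)$
 fluctuation of the syndrome length, which affect none of the orders below.  Put
\begin{equation}
 \zeta=(L/N)^{1/4} , \qquad W=\max\{1,\log_2(1/e_{11})-1\} .
\end{equation}

\begin{Thrm}
 \label{T:upper}
 Use the nodes in Eq.~\eqref{E:nodes}, and suppose $\beta\le1$ and $2A\zeta<1$.
 Choose
 \begin{gather}
  p_\X=2A\zeta , \qquad p_i=p_\X\bar c_i/A , \qquad q=e_{11} , \qquad
  \lambda=\zeta^3/(WA) , \nonumber\\
  u_{ijf}=p_\Z^2z_1^2\tilde w_f\,\frac{c_ic_j}{p_ip_j} , \qquad
  u_\star=\frac{p_\Z z_0\tilde w_\vac}{p_0} .
 \end{gather}
 Then on the honest channel, with probability at least $1-\epsilon$,
 \begin{equation}
  T/N-p_\Z^2\Lambda_\text{EC}\ge R_\infty-W(9A\zeta+2\beta) .
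  \label{E:upper}
 \end{equation}
\end{Thrm}

 The proof is in Appendix~\ref{App:upper}.  The choice
 $M=(2d/\ee)\zeta^{1/k}$ gives $\beta=8\zeta^{1-1/k}$ and
 $A\le3k\zeta^{-1/k}$.  Hence
\begin{equation}
 \Delta\le35\,Wk\,\zeta^{1-1/k}
 \label{E:upper_k}
\end{equation}
 whenever the right-hand side is below $1$.  For
 $k=\lceil\ln(1/\zeta)\rceil\approx(\ln N)/4$, this is at most $96Wk\zeta$, which
 is $\BigOh(N^{-1/4}\ln N)$ at fixed $\epsilon$.  If the intensities may not
 exceed a fixed $M$, take $d=\lceil\ln N/\ln\ln N\rceil$ instead.  Then
 $\beta=N^{-1+o(1)}$ and $A=\BigOh(d^2)$.

 To state a converse, I must say which analyses it covers.  A
 \emph{single-photon analysis} consists of a number $T_0$ and a test on all the
 classical data of Alice and Bob, with two properties.
\begin{enumerate}
 \item[(a)] The honest channel passes with probability at least $2/3$.
 \item[(b)] Every memoryless channel whose value $\tilde G$ of $G$ obeys
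  $Np_\Z^2\tilde G<T_0-N^{2/3}$ passes with probability at most $1/3$.
\end{enumerate}
 These are weak demands.  On a memoryless channel each $s_h$ is binomial, so
 ${\mathcal G}(s)$ is within $\BigOh(\sqrt N\ln N)$ of $Np_\Z^2\tilde G$ with
 probability $0.9$.  For large $N$, property~(b) therefore holds for every proof
 that bounds ${\mathcal G}(s)$ from below with failure probability at most $0.2$,
 whichever concentration inequality or decoy estimate it uses.  This is the form
 of the proofs in Refs.~\cite{Curty14,ZYW16,JYHW21,Chau20}.  It is also the form
 of Theorem~\ref{T:security}, because $S\le{\mathcal G}(s)$.

 Let $E_\pm^{ab}$ be the block of $E_\pm$ with photon numbers $(a,b)$.  Call the
 honest channel \emph{noisy} if there are $\kappa>0$ and $\theta\in(0,1]$ with
\begin{equation}
 E_\pm^{ab}\ge\kappa\,\theta^{a+b}I \qquad\text{for all } a,b\ge0 .
 \label{E:noisy}
\end{equation}
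 The standard linear-optics channel of Ma and Razavi~\cite{MR12} is noisy if its
 dark count rate $p_d$ lies in $(0,1)$ and its overall transmittances are at most
 $\eta<1$.  Indeed, all photons are lost with probability at least
 $(1-\eta)^{a+b}$.  Dark counts then produce each of $\psi^\pm$ with probability
 $\kappa=2p_d^2(1-p_d)^2$.

\begin{Thrm}
 \label{T:lower}
 Let the honest channel be noisy.  There are $c>0$ and $N_0$ such that, for all
 $N\ge N_0$, every single-photon analysis obeys the following bounds, whatever
 test intensities and probabilities are used.
 \begin{enumerate}
  \item[(i)] In all cases, $\Delta\ge cN^{-1/4}\ln N$.
  \item[(ii)] If no test intensity exceeds a fixed $M$, then
   $\Delta\ge cN^{-1/4}(\ln N/\ln\ln N)^2$.  Here $c$ and $N_0$ also depend on
   $M$.
  \item[(iii)] If each party has at most $k-1$ non-vacuum test intensities, where
   $k\ge2$, then $\Delta\ge ck^{-1}N^{-(k-1)/(4k)}$.
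 \end{enumerate}
\end{Thrm}

 The proof is in Appendix~\ref{App:lower}.  It uses attacks that change nothing
 outside the $\X\X$ rounds.  So $\Z$-basis decoys and data from mismatched bases
 do not help.

\begin{table}[t]
 \centering
 \begin{tabular}{||l|c||}
  \hline\hline
  Test intensities per party & Optimal order of $\Delta$ \\
  \hline
  $k=3$ (four-intensity protocol~\cite{ZYW16,JYHW21}) & $N^{-1/6}$ \\
  \hline
  $k=4$ & $N^{-3/16}$ \\
  \hline
  any fixed $k$ (setting of Ref.~\cite{Chau20}) & $N^{-(k-1)/(4k)}$ \\
  \hline
  any number, bounded intensity & $N^{-1/4}(\ln N/\ln\ln N)^2$ \\
  \hline
  unrestricted & $N^{-1/4}\ln N$ \\
  \hline\hline
 \end{tabular}
 \caption{Optimal finite-size loss on a noisy channel, with the vacuum counted
  among the $k$ intensities.  Each order is attained by Theorem~\ref{T:upper}
  and cannot be improved, by Theorem~\ref{T:lower}.
  \label{Tab:orders}}
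\end{table}

 Table~\ref{Tab:orders} collects the matching bounds.  For large $N$, the decoys
 of Theorem~\ref{T:upper} beat the four-intensity protocol under every
 single-photon analysis, with a loss that is smaller by a factor of order
 $N^{1/12}/\ln N$.  They also beat every fixed-$k$ instance of the protocol of
 Ref.~\cite{Chau20} by a power of $N$.  Compared with the single-photon order
 found by Hayashi~\cite{Hayashi22}, laser pulses cost exactly a factor of order
 $\ln N$.  Finally, part~(iii) shows that the optimal order needs
 $k\ge[1-o(1)]\ln N/(8\ln\ln N)$, while about $(\ln N)/4$ intensities suffice.

\section{Summary}
\label{Sec:Summary}
 I have proven a finite-key formula for MDI-QKD with any number of decoys.  Once
 tuned, it improves on double scanning and on all other interval-based analyses
 at every block size.  With Chebyshev decoys whose number grows like $\ln N$, its
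 loss has the optimal order $N^{-1/4}\ln N$, which no fixed number of decoys can
 reach.

 These results have limits.  All of them are analytical, and I report no
 numerical key rates.  Corollary~\ref{C:dominate} does not cover the Hoeffding and
 McDiarmid bounds of Ref.~\cite{Chau20} or exact tail bounds, which I compare
 only through the large-$N$ orders.  I make no comparison with R\'enyi methods.
 The constant in Theorem~\ref{T:lower} is small when dark counts are rare, so
 that theorem gives no useful number at, say, $N=10^{10}$.  (The polynomial
 penalty for fixed $k$ does not need dark counts, as Remark~\ref{R:nodark} shows.)
 The converse also assumes independent basis choices, and it does not apply to
 proofs that draw secrecy from multiphoton pulses or that preprocess the raw key.
 Whether such proofs can remove the factor $\ln N$ is left open.

\appendix

\section{Auxiliary Results On The Chebyshev Decoys}
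\label{App:upper}
\begin{proof}[Proof of Lemma~\ref{L:Cheb}]
 The product formula for $\pi_i$ shows that $\pi_i'(0)$ has sign $(-1)^{i+1}$.
 The Chebyshev polynomial of degree $d$ in the variable $1-2\mu/M$ equals
 $(-1)^i$ at $\mu_i$, and has slope $-2d^2/M$ at $\mu=0$.  It is its own
 interpolant, so $\sum_i|\pi_i'(0)|=2d^2/M$.  I also use the standard identities
 \begin{equation}
  \sum_{i=1}^d\csc^2\frac{i\pi}{2d}=\frac{2d^2+1}3 , \qquad
  \prod_{i=1}^d\sin^2\frac{i\pi}{2d}=\frac{4d}{4^d} .
 \end{equation}
 The first gives $|\pi_0'(0)|=\sum_{i\ge1}1/\mu_i=(2d^2+1)/(3M)$, and hence
 $\bar c_0\ge A/3$.

 Let $Q(\mu)=\sum_ay_aP_a(\mu)$ with $|y_a|\le1$.  Differentiating $Q$ replaces
 $y_a$ by $y_{a+1}-y_a$.  So $|Q^{(n)}(\mu)|\le2^n$ for $\mu\ge0$.  Let $I$ be the
 interpolant of $Q$ at the nodes.  The remainder formula gives
 $|Q(\mu)-I(\mu)|\le2^{d+1}\prod_i|\mu-\mu_i|/(d+1)!$ on $[0,M]$.  Divide by $\mu$
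 and let $\mu\to0$.  This yields
 \begin{equation}
  \Bigl|y_1-\sum_ic_iQ(\mu_i)\Bigr|=|Q'(0)-I'(0)|
  \le\frac{2^{d+1}}{(d+1)!}\,4d\Bigl(\frac M4\Bigr)^d
  \le\frac8{d!}\Bigl(\frac M2\Bigr)^d\le\beta .
 \end{equation}
 Choosing the signs of the $y_a$ gives
 $\sum_a|\sum_ic_iP_a(\mu_i)-\delta_{a1}|\le\beta$.  Expanding the product of two
 such sequences gives Inequality~\eqref{E:bias}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
 Since $|w_h|\le W$ and $\lambda W\le1$, I have $|\tilde w_h|\le2\lambda W$ and
 $\tilde w_h\ge\lambda w_h-\lambda^2W^2$.  Also $z_1\le1/\ee$.  The choice of
 $u_\star$ makes $r_\star=0$.  So Lemma~\ref{L:Cheb} gives, for every
 $Y\in\Tables$,
 \begin{equation}
  \Bigl|\sum_ou_om_o(Y)-\sum_h\tilde w_hm_h(Y)\Bigr|
  \le2N\lambda Wz_1^2(2\beta+\beta^2)\le N\lambda W\beta .
  \label{E:mismatch}
 \end{equation}
 In particular $B\le N\lambda W\beta$.

 Let $U_t=u_o$ if round $t$ lies in observed cell $o$, and $U_t=0$ otherwise.  On
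 the honest channel the $U_t$ are independent copies of one variable $U$.  For the
 honest table, $\sum_hw_hm_h=Np_\Z^2G$ and $\sum_hm_h\le N$.  Hence
 Inequality~\eqref{E:mismatch} gives
 \begin{equation}
  \Ex U\ge\lambda p_\Z^2G-\lambda^2W^2-\lambda W\beta .
 \end{equation}
 Next, $|u_{ijf}|\le\lambda WA^2/p_\X^2=\zeta/(4A)\le1/2$.  Moreover
 $0\le u_\star\le\lambda/p_0$ and $p_0\ge p_\X/3$.  Therefore
 \begin{equation}
  \Ex U^2\le p_\X^2\Bigl(\frac{\lambda WA^2}{p_\X^2}\Bigr)^2+\frac{\lambda^2}{p_0}
  \le\frac{4\lambda^2W^2A^4}{p_\X^2} .
 \end{equation}
 For $x\ge-1/2$ one has $(1+x)^{-1}\le1-x+2x^2$.  Markov's inequality for
 $\prod_t(1+U_t)^{-1}$ then shows that
 $\sum_t\ln(1+U_t)\ge N\Ex U-2N\Ex U^2-L$ with probability at least $1-\epsilon$.
 On this event,
 \begin{equation}
  \frac TN\ge p_\Z^2G-2W\beta-\frac{9\lambda W^2A^4}{p_\X^2}-\frac{2\zeta^4}\lambda
  =p_\Z^2G-2W\beta-\frac{17}4WA\zeta .
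 \end{equation}
 Finally, $R_\infty\le1$ gives $p_\Z^2R_\infty\ge R_\infty-2p_\X=R_\infty-4A\zeta$.
 Inequality~\eqref{E:upper} follows.
\end{proof}

\section{Optimization Of The Key Length}
\label{App:dual}
 I use Sion's minimax theorem~\cite{Sion58} in the following form.  Let a function
 on a product of two convex sets be continuous and concave in the first variable,
 and continuous and convex in the second.  If the second set is compact, then
 $\sup\min=\min\sup$.

\begin{proof}[Proof of Theorem~\ref{T:dual}]
 By Eq.~\eqref{E:B},
 \begin{equation}
  \lambda T=\min_{Y\in\Tables}\Bigl\{\sum_o[n_o\ln(1+u_o)-u_om_o(Y)]
  +\sum_h\tilde w_hm_h(Y)\Bigr\}-L .
 \end{equation}
 The expression in braces is concave in the weights, and affine and continuous in
 $Y$.  So the supremum over the weights can be moved inside.  Elementary calculus
 gives
 \begin{equation}
  \sup_{u>-1}[n\ln(1+u)-um]=D(n\|m) , \qquad
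  (1-\ee^{-\lambda w})m=\min_{s\ge0}[\lambda ws+D(s\|m)] .
 \end{equation}
 Let ${\mathcal D}(Y,s)$ be the left-hand side of the budget constraint in
 Eq.~\eqref{E:dual}.  Then
 \begin{equation}
  \sup_uT=\min_{Y,s}\Bigl\{\sum_hw_hs_h+\frac{{\mathcal D}(Y,s)-L}\lambda\Bigr\} .
 \end{equation}
 This is the Lagrange dual function, with multiplier $1/\lambda$, of the convex
 program that minimizes $\sum_hw_hs_h$ subject to ${\mathcal D}\le L$.  The table
 in the hypothesis, with $s_h=m_h(Y)$, is strictly feasible.  So strong duality
 holds by Slater's condition.  The dual function is concave, so omitting the
 multiplier zero does not change its supremum.  Hence
 $\sup_{\lambda,u}T=\min\{\sum_hw_hs_h:{\mathcal D}\le L\}$.

 The feasible set is convex and compact, and $\sum_hw_hs_h$ is concave in $q$ and
 linear in $s$.  A second use of the minimax theorem moves the supremum over $q$
 inside.  That supremum equals ${\mathcal G}(s)$ by Gibbs' inequality.
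\end{proof}

\section{Attacks That Limit Every Single-Photon Analysis}
\label{App:lower}
 Call a real sequence $\varphi$ \emph{admissible} if $\varphi(0)=0$,
 $\varphi(1)>0$ and $|\varphi(a)|\le1$ for all $a$.  Put
 $\Phi(x)=\sum_a\varphi(a)P_a(x)$, and let $\|\Phi\|$ be the maximum of
 $|\Phi(\theta\mu)|$ over Alice's test intensities $\mu$.  Primed symbols refer to
 Bob.  If the parties' basis probabilities differ, read $p_\X$ and $p_\Z$ as
 geometric means.  In either case $1-p_\Z^2\ge p_\X$.  Write
 $\bar\Delta=\Delta+N^{-1/3}$.

\begin{Lem}
 \label{L:attack}
 There is a constant $K\ge1$ such that, for every single-photon analysis and all
 admissible $\varphi$ and $\varphi'$,
 \begin{equation}
  \varphi(1)\varphi'(1)\le K\bar\Delta \qquad\text{or}\qquad
  \varphi(1)\varphi'(1)\le K\bar\Delta^2\sqrt N\,\|\Phi\|\,\|\Phi'\| .
  \label{E:dichotomy}
 \end{equation}
\end{Lem}
\begin{proof}
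 Decrease $\kappa$ if necessary, so that $\kappa\le Y_{11}(1/2-e_{11})$.  The
 pulses are diagonal in photon number, so I may take $E_\pm$ to be block diagonal.
 Let $\hat n_\pm$ count the photons of a pulse in the two $\X$ polarizations.  Put
 $\hat X=(\hat n_+-\hat n_-)/(\hat n_++\hat n_-)$, with $\hat X=0$ on the vacuum.
 This operator has norm $1$.  Its mean is $(-1)^x$ in a non-empty $\X$-basis state
 with bit $x$, and $0$ in every $\Z$-basis state.  For $t\in[0,1]$, let Eve measure
 \begin{equation}
  \tilde E_\pm^{ab}=E_\pm^{ab}\mp t\kappa\,\theta^{a+b}\varphi(a)\varphi'(b)\,
  \hat X\otimes\hat X , \qquad \tilde E_\text{fail}=E_\text{fail} .
 \end{equation}
 This is a valid measurement by Inequality~\eqref{E:noisy}.  It changes only the
 statistics of $\X\X$ rounds.  It preserves $Y_\star$ and $Y_{11}$, and it raises
 $Y_{111}$ by $y_t=t\kappa\theta^2\varphi(1)\varphi'(1)$.  The new error rate is at
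 most $1/2$.  By concavity of $H_2$, I get $\tilde G\le G-c_1y_t$ with
 $c_1=z_1^2[1-H_2(e_{11})]/(1/2-e_{11})$.

 Consider an $\X\X$ round with intensities $(\mu,\nu)$ and any given bits.  The
 honest probability of each outcome $\psi^\pm$ is at least
 $\kappa\ee^{-(1-\theta)(\mu+\nu)}$.  The attack shifts it by
 $\pm t\kappa\ee^{-(1-\theta)(\mu+\nu)}\Phi(\theta\mu)\Phi'(\theta\nu)$.  So the
 $\chi^2$ divergence between the data of one attacked round and one honest round is
 at most $2p_\X^2t^2\kappa\|\Phi\|^2\|\Phi'\|^2$.  Relative entropy is additive and
 is bounded by $\chi^2$.  By Pinsker's inequality, the total variation distance for
 $N$ rounds is at most $tp_\X\sqrt N\|\Phi\|\|\Phi'\|$.  Choose
 \begin{equation}
  t=\min\bigl\{1,\ (4p_\X\sqrt N\,\|\Phi\|\,\|\Phi'\|)^{-1}\bigr\} .
 \end{equation}
 By property~(a), the attack passes with probability at least $2/3-1/4>1/3$.
 Property~(b) then forces $T_0\le Np_\Z^2\tilde G+N^{2/3}$, that is,
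 \begin{equation}
  \bar\Delta\ge(1-p_\Z^2)R_\infty+p_\Z^2c_1y_t .
 \end{equation}
 Hence $\bar\Delta\ge p_\X R_\infty$.  Since $y_t\le1$, also
 $\bar\Delta\ge c_2y_t$ with $c_2=\min(R_\infty,c_1)$.  Take
 $K=\max\{1,4/(R_\infty c_2\kappa\theta^2)\}$.  The case $t=1$ gives the first
 alternative, and the case $t<1$ gives the second.
\end{proof}

 The $\Z$-basis intensities enter $K$ only through $R_\infty$ and $z_1$.  So they
 may also vary with $N$, provided that these two numbers stay bounded away from
 zero.

\begin{Lem}
 \label{L:roots}
 Let $r_1,\dots,r_j>0$ with $j\ge0$, let $g\ge j+1$, and put
 $\omega=\prod_lr_l/(r_l+g)$.  There is an admissible $\varphi$ with
 $\varphi(1)=\omega$ and $\Phi(x)=\omega\,x\,\ee^{-x}\prod_l(1-x/r_l)$.
\end{Lem}
\begin{proof}
 Let $\sigma_a$ be the elementary symmetric polynomial of degree $a$ in the numbers
 $1/r_l$.  Set $\varphi(a+1)=(-1)^a\omega\,(a+1)!\,\sigma_a$ for $0\le a\le j$, and
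 let all other terms vanish.  This gives the stated $\Phi$.  Since $(a+1)!\le g^a$,
 I have $|\varphi(a+1)|\le\omega g^a\sigma_a\le\omega\prod_l(1+g/r_l)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
 It is enough to prove the three bounds for $\bar\Delta$.  Indeed, the first of them
 gives $\bar\Delta\ge2N^{-1/3}$ for large $N$, and hence $\Delta\ge\bar\Delta/2$.

 (i) For $x,y\ge0$, the Laguerre polynomials obey $|{\mathcal L}_a(y)|\le\ee^{y/2}$
 and $\sum_a{\mathcal L}_a(y)P_a(x)=J_0(2\sqrt{xy})$, where the Bessel function has
 $|J_0|\le1$~\cite{Szego}.  So
 \begin{equation}
  \varphi(a)=\varphi'(a)=\tfrac12\ee^{-y/2}[1-{\mathcal L}_a(y)]
 \end{equation}
 is admissible for $y>0$.  It has $\varphi(1)=y\ee^{-y/2}/2$, and
 $\|\Phi\|\le\ee^{-y/2}$ for every set of intensities.  Take $y=(\ln N)/8$.
 Lemma~\ref{L:attack} gives $y^2N^{-1/8}\le4K\bar\Delta$ or
 $y^2\le4K\bar\Delta^2\sqrt N$.  Either one implies the claim.

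 (ii) Let $n=\lfloor\ln N/(16\ln\ln N)\rfloor$.  For both parties, apply
 Lemma~\ref{L:roots} with $g=n$ and $r_l=M\sin^2(l\pi/n)$ for $l=1,\dots,n-1$.
 Comparing zeros and the slope at the origin shows that
 \begin{equation}
  x\prod_l\Bigl(1-\frac x{r_l}\Bigr)=\frac M{n^2}\sin^2(n\alpha)
  \qquad\text{for } x=M\sin^2\alpha .
 \end{equation}
 Hence $\|\Phi\|\le\omega M/n^2$.  Since $\prod_l\sin^2(l\pi/n)=n^2/4^{n-1}$, I also
 have $\omega\ge[M/(4M+4n)]^{n-1}=N^{-1/16+o(1)}$.  Lemma~\ref{L:attack} gives
 $N^{-1/8+o(1)}\le K\bar\Delta$ or $n^4\le KM^2\bar\Delta^2\sqrt N$.  Either one
 implies the claim.

 (iii) Put $d=k-1$ and $\delta=K\bar\Delta$, which is positive by part~(i).  I may
 assume $\delta<1$.  Let $x_1\ge\cdots\ge x_d>0$ be Alice's non-vacuum test
 intensities multiplied by $\theta$, padded with arbitrary positive numbers if there
 are fewer than $d$.  Put $\rho_l=x_l/(x_l+k)$ and $\omega_j=\rho_1\cdots\rho_j$.

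 Apply Lemma~\ref{L:roots} with $g=k$ and roots $x_1,\dots,x_j$.  The resulting
 $\Phi_j$ vanishes at these roots and at $0$.  At the remaining nodes, each factor
 $1-x/x_l$ lies in $[0,1]$, and $x\ee^{-x}\le kx/(x+k)$.  Thus
 \begin{equation}
  \varphi_j(1)=\omega_j , \qquad
  \|\Phi_j\|\le k\,\omega_j\rho_{j+1}\quad(j<d) , \qquad \|\Phi_d\|=0 .
  \label{E:Phi_j}
 \end{equation}
 The same holds for Bob.  Lemma~\ref{L:attack} with $(j,j')=(d,0)$ and $(0,d)$ gives
 $\omega_d\le\delta$ and $\omega'_d\le\delta$.

 By continuity, there is $\rho_*\in[0,1)$ such that the numbers
 $\tilde\rho_l=\max(\rho_l,\rho_*)$ have product $\delta$.  Define $\tilde\rho'_l$ in
 the same way for Bob.  Since
 $\prod_{i=1}^d\tilde\rho_i\tilde\rho'_{d+1-i}=\delta^2$, some index $i$ has
 $\tilde\rho_i\tilde\rho'_{d+1-i}\le\delta^{2/d}$.

 Let $j\le i-1$ be the number of indices $l<i$ with $\rho_l>\rho_*$.  Then
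 $\rho_{j+1}\le\tilde\rho_i$, because either $j+1=i$ or $\rho_{j+1}\le\rho_*$.
 Moreover $\omega_j$ is the product of the $j$ largest $\tilde\rho_l$, so
 $\omega_j\ge\delta^{j/d}$.  Define $j'\le d-i$ for Bob from the index $d+1-i$ in the
 same way.  Then
 \begin{equation}
  \omega_j\omega'_{j'}\ge\delta^{(d-1)/d}>\delta , \qquad
  \rho_{j+1}\rho'_{j'+1}\le\delta^{2/d} .
 \end{equation}
 The first alternative in Eq.~\eqref{E:dichotomy} fails for this pair, so the second
 holds.  With Eq.~\eqref{E:Phi_j} and $K\bar\Delta^2\le\delta^2$, it gives
 $1\le k^2\delta^{2+2/d}\sqrt N$.  Therefore
 \begin{equation}
  K\bar\Delta=\delta\ge(k^2\sqrt N)^{-d/(2k)}\ge k^{-1}N^{-(k-1)/(4k)} . \qedhere
 \end{equation}
\end{proof}

\begin{Rem}
 \label{R:nodark}
 Suppose that Inequality~\eqref{E:noisy} holds only for $a,b\ge1$, as it does for a
 lossy depolarizing channel without dark counts.  The attack is still valid, because
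 $\varphi(0)=0$.  The lower bound on the honest probabilities gains a factor
 $(1-\ee^{-\theta\mu})(1-\ee^{-\theta\nu})$.  So Lemma~\ref{L:attack} holds with
 $|\Phi(x)|/\sqrt{1-\ee^{-x}}$ in the definition of $\|\Phi\|$.  Since
 $x\ee^{-x}/\sqrt{1-\ee^{-x}}\le\sqrt{x\ee^{-x}}$, the factor $k\rho_{j+1}$ in
 Eq.~\eqref{E:Phi_j} is replaced by its square root.  Part~(iii) then gives
 $1\le k\delta^{2+1/d}\sqrt N$.  For fixed $k$, the loss is thus at least of order
 $N^{-(k-1)/(4k-2)}$.  This is still polynomially larger than the loss in
 Theorem~\ref{T:upper}, which does not assume a noisy channel.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{Hwang03} W.-Y. Hwang, Phys. Rev. Lett. \textbf{91}, 057901 (2003).
\bibitem{Wang05} X.-B. Wang, Phys. Rev. Lett. \textbf{94}, 230503 (2005).
\bibitem{LMC05} H.-K. Lo, X. Ma, and K. Chen, Phys. Rev. Lett. \textbf{94}, 230504
 (2005).
\bibitem{LCQ12} H.-K. Lo, M. Curty, and B. Qi, Phys. Rev. Lett. \textbf{108}, 130503
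 (2012).
\bibitem{Curty14} M. Curty, F. Xu, W. Cui, C. C. W. Lim, K. Tamaki, and H.-K. Lo,
 Nat. Commun. \textbf{5}, 3732 (2014).
\bibitem{YZW15} Z.-W. Yu, Y.-H. Zhou, and X.-B. Wang, Phys. Rev. A \textbf{91}, 032318
 (2015).
\bibitem{ZYW16} Y.-H. Zhou, Z.-W. Yu, and X.-B. Wang, Phys. Rev. A \textbf{93}, 042324
 (2016).
\bibitem{JYHW21} C. Jiang, Z.-W. Yu, X.-L. Hu, and X.-B. Wang, Phys. Rev. A
 \textbf{103}, 012402 (2021); arXiv:2007.08915.
\bibitem{Chau20} H. F. Chau, ``Security of finite-key-length
 measurement-device-independent quantum key distribution using arbitrary number of
 decoys,'' arXiv:2003.08549.
\bibitem{MZC25} V. Mannalath, V. Zapatero, and M. Curty, Phys. Rev. Lett.
 \textbf{135}, 020803 (2025).
\bibitem{MZSC26} V. Mannalath, V. Zapatero, X. Sixto, and M. Curty, ``Tight analytical
 bounds for decoy-state quantum key distribution,'' arXiv:2612.24964.
\bibitem{Wang26} X. Wang, J.-X. Li, F.-Y. Lu \emph{et al.}, ``Tighter phase-error bound
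 from joint finite statistics in decoy-state BB84,'' arXiv:2612.23530.
\bibitem{KBT25} L. Kamin, J. Burniston, and E. Y.-Z. Tan, ``R\'enyi security framework
 against coherent attacks applied to decoy-state QKD,'' arXiv:2504.12248.
\bibitem{Hayashi22} M. Hayashi, ``Optimum ratio between two bases in Bennett-Brassard
 1984 protocol with second order analysis,'' arXiv:2201.11960.
\bibitem{Hayashi07} M. Hayashi, New J. Phys. \textbf{9}, 284 (2007).
\bibitem{TST08} T. Tsurumaru, A. Soujaeff, and S. Takeuchi, Phys. Rev. A \textbf{77},
 022319 (2008).
\bibitem{YZLM16} X. Yuan, Z. Zhang, N. L\"utkenhaus, and X. Ma, Phys. Rev. A
 \textbf{94}, 062305 (2016).
\bibitem{ZGK11} Y. Zhang, S. Glancy, and E. Knill, Phys. Rev. A \textbf{84}, 062118
 (2011).
\bibitem{ZFK20} Y. Zhang, H. Fu, and E. Knill, Phys. Rev. Research \textbf{2}, 013016
 (2020).
\bibitem{Koashi09} M. Koashi, New J. Phys. \textbf{11}, 045018 (2009).
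\bibitem{BF10} N. J. Bouman and S. Fehr, in \emph{Advances in Cryptology, CRYPTO 2010}
 (Springer, 2010), p.~724.
\bibitem{KTC22} M. Krebsbach, B. Trauzettel, and A. Calzona, Phys. Rev. A \textbf{106},
 062436 (2022).
\bibitem{WY19} Y. Wu and P. Yang, Ann. Statist. \textbf{47}, 857 (2019).
\bibitem{PW19} Y. Polyanskiy and Y. Wu, ``Dualizing Le Cam's method for functional
 estimation, with applications to estimating the unseens,'' arXiv:1902.05616.
\bibitem{Renner05} R. Renner, Ph.D. thesis, ETH Z\"urich (2005), Chap.~5;
 arXiv:quant-ph/0512258.
\bibitem{GLLP04} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J. Preskill, Quantum Inf.
 Comput. \textbf{4}, 325 (2004).
\bibitem{ZZRM17} Z. Zhang, Q. Zhao, M. Razavi, and X. Ma, Phys. Rev. A \textbf{95},
 012333 (2017).
\bibitem{MR12} X. Ma and M. Razavi, Phys. Rev. A \textbf{86}, 062319 (2012).
\bibitem{Sion58} M. Sion, Pacific J. Math. \textbf{8}, 171 (1958).
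\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American
 Mathematical Society, 1975), Eqs.~(5.1.16) and~(7.21.3).
\end{thebibliography}

\end{document}
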